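# A short proof of quenched compound Poisson statistics for random dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atnip, Froyland, González-Tokman and Vaienti proved a quenched compound Poisson limit theorem for visits of a random dynamical system to shrinking random targets, with arbitrary invertible ergodic driving. Their proof rests on a random version of the Keller–Liverani perturbation theorem. We prove the full theorem, under weaker hypotheses, from one elementary estimate and Birkhoff's ergodic theorem. Over long times the estimate is a scalar recursion for the characteristic function. Over short times it identifies the coefficient of that recursion.

## 1. Known results and what is new

The theorem in question is [1, Theorem 3.14], which is summarised in the introduction of [1]. We use the numbering of the arXiv version. It builds on the spectral approach to rare events of Keller and Liverani [3] and Keller [4], which Zhang [5] applied to deterministic Poisson laws.

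To my knowledge, the only existing proof is the original one. It has four parts.

1. It uses an abstract first-order perturbation theorem for operator cocycles, [2, Theorem 2.1.2]. That theorem is proved by expanding the difference of two differently normalised operator products.
2. It verifies the nine hypotheses of that theorem. Two of them require [1, Lemma 3.9].
3. It constructs the limiting exponent, using [1, Lemma 3.10] and summable decay of correlations.
4. It adapts the proof of [2, Theorem 2.4.5]. That proof reopens the expansion in part 1 to estimate its terms along orbits, and uses further bounds on the perturbed eigenfunctionals and an ergodic lemma.

Other methods give related results under different hypotheses. The quenched theorems in [6] and [7] require mixing of the driving system. Auer [8] proves a quenched Poisson law for aperiodic systems that are stretched exponentially mixing of all orders. Kirsebom, Kunde and Persson [9] give a direct proof of the deterministic Poisson law when there are no short returns. None of these covers the theorem of [1].

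**What is new.** Section 3 replaces all four parts above, including the material imported from [2]. The idea is to normalise the iterates of the twisted transfer operator by their own integral, which is the unknown characteristic function. This eliminates the perturbed multipliers and eigenfunctionals and leaves one scalar estimate, (★) below. The three limits in the theorem are then three instances of the same recursion. No operator expansion or correlation estimate is needed.

The proof also gives the following.

- Assumptions (A), (B), (C1) and (C6) of [1] are unnecessary, as are the unperturbed halves of (C3) and (C4). The rate in (C4) need only tend to zero, rather than be summable.
- The limit is identified as compound Poisson directly, without the theory of infinitely divisible laws (Section 4).
- The perturbed spectral data can be replaced by a Lasota–Yorke inequality and mixing of the unperturbed cocycle (Section 5). This supplement is not needed for the theorem of [1].

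**Borrowed ideas.** The twisted operator is the one used in [1]. Comparing the perturbed eigenfunction with a fixed iterate of the perturbed operator, which underlies Step 3, comes from [3]. Step 4 is the standard argument for Maker's ergodic theorem [10], and a lemma of that kind is also used in [2].

## 2. The theorem

### Setting

Let $\sigma$ be an invertible, ergodic, measure-preserving map of a probability space $(\Omega,m)$. Let $T_\omega:J_\omega\to J_{\sigma\omega}$ be random maps with transfer operators

$$\mathcal L_\omega f(x)=\sum_{T_\omega y=x}g_\omega(y)f(y),\qquad g_\omega>0.$$

We are given conformal probability measures $\nu_\omega$ and equivariant probability measures $\mu_\omega=\phi_\omega\nu_\omega$:

$$\nu_{\sigma\omega}(\mathcal L_\omega f)=\lambda_\omega\,\nu_\omega(f),\qquad \mu_\omega\circ T_\omega^{-1}=\mu_{\sigma\omega}.$$

We are also given targets $H_{\omega,n}\subset J_\omega$. All these objects depend measurably on $\omega$. The operators act on Banach spaces of functions $(\mathcal B_\omega,\|\cdot\|)$.

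We follow two conventions that [1] uses to express characteristic functions through operators: conformality applies to all integrable $f$, and $\mathcal B_\omega$ contains $1$ as well as $\phi_\omega$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to the conformal measure of the relevant fibre. A superscript $j$ on a map, operator or multiplier denotes the composition or product along $\omega,\dots,\sigma^{j-1}\omega$.

Fix $s\in\mathbb R$ and put

$$z=e^{is},\qquad X_j=\mathbf 1_{H_{\sigma^j\omega,n}}\circ T_\omega^j,\qquad S_j=X_0+\dots+X_{j-1},$$

$$\mathcal L_{\omega,n,s}f=\mathcal L_\omega\big(z^{\mathbf 1_{H_{\omega,n}}}f\big).$$

Thus $S_n$ is the variable $S_{\omega,n,n}$ of [1]. Inside an integral against $\nu_{\omega'}$ or $\mu_{\omega'}$, the variables $X_j$ and $S_j$ always refer to orbits starting on the fibre $\omega'$.

### Hypotheses

The following are assumed for almost every $\omega$.

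**(H1)** There is a constant $K$, independent of $\omega$ and $n$, such that

$$\phi_\omega\ge 1/K,\qquad \|\phi_\omega\|\le K,\qquad n\mu_\omega(H_{\omega,n})\le K.$$

Moreover, $n\mu_\omega(H_{\omega,n})\to t_\omega>0$.

**(H2)** For each $k\ge0$, the numbers

$$q^{(k)}_{\omega,n}=(1-z)\,\frac{\mu_{\sigma^{-k-1}\omega}\big(X_0\,z^{X_1+\dots+X_k}X_{k+1}\big)}{\mu_\omega(H_{\omega,n})}$$

have a limit $q^{(k)}_\omega$ as $n\to\infty$.

**(H3)** For all large $n$ there are numbers $\lambda_{\omega,n,s}\neq0$ and a measurable family of functions $h_\omega=h_{\omega,n,s}$ with

$$\mathcal L_{\omega,n,s}h_\omega=\lambda_{\omega,n,s}h_{\sigma\omega},\qquad \nu_\omega(h_\omega)=1,\qquad \|h_\omega\|_\infty\le C.$$

For each $f\in\{1,\phi_\omega\}$ there is a number $\gamma_\omega(f)=\gamma_{\omega,n,s}(f)$ with

$$\big\|(\lambda^j_{\omega,n,s})^{-1}\mathcal L^j_{\omega,n,s}f-\gamma_\omega(f)\,h_{\sigma^j\omega}\big\|_\infty\le\alpha_j\|f\|\qquad(j\ge1).$$

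The constant $C$ and the sequence $\alpha_j\to0$ may depend on $s$, but not on $\omega$ or $n$.

**The assumptions of [1] imply these.** Hypothesis (H1) is contained in (C5), (C7) and (S). Hypothesis (H2) is (C8).

For (H3), take $h_\omega=\phi_{\omega,n,s}$, $\gamma_\omega=\nu_{\omega,n,s}$ and $Q_\omega=Q_{\omega,n,s}$ in the notation of [1]. The three properties of $h_\omega$ are in (C2) and (C5). Assumption (C3) says that

$$\lambda_{\omega,n,s}^{-1}\mathcal L_{\omega,n,s}f=\gamma_\omega(f)h_{\sigma\omega}+Q_\omega f,\qquad \gamma_{\sigma\omega}\circ Q_\omega=0.$$

By induction, the function inside the norm in (H3) is $Q^j_\omega f$. The required bound is then (C4).

### Statement

**Theorem 1.** *Assume (H1)–(H3). For almost every $\omega$ the series*

$$\theta_\omega(s)=1-\sum_{k\ge0}q^{(k)}_\omega$$

*converges, and*

$$\lim_{n\to\infty}\nu_\omega(e^{isS_n})=\lim_{n\to\infty}\mu_\omega(e^{isS_n})=\lim_{n\to\infty}\frac{\lambda^n_{\omega,n,s}}{\lambda^n_\omega}=e^{\Psi(s)},\tag{1}$$

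*where*

$$\Psi(s)=-(1-e^{is})\int_\Omega t_\omega\theta_\omega(s)\,dm(\omega).$$

*Moreover,*

$$\lim_{n\to\infty}\frac{\lambda_\omega-\lambda_{\omega,n,s}}{\lambda_\omega\,\mu_\omega(H_{\omega,n})}=(1-e^{is})\,\theta_\omega(s).\tag{2}$$

Formula (1) is [1, Theorem 3.14], and (2) is [1, Theorem 3.13].

## 3. Proof of Theorem 1

Discard a $\sigma$-invariant null set, so that the hypotheses hold along every remaining orbit. Put $L_\omega=\lambda_\omega^{-1}\mathcal L_{\omega,n,s}$. For bounded $u$, conformality gives

$$\nu_{\sigma^j\omega}\big(u\,L^j_\omega f\big)=\nu_\omega\big(f\,z^{S_j}\,u\circ T^j_\omega\big).\tag{3}$$

By equivariance and (H1),

$$\mu_\omega(X_j)\le K/n,\qquad \nu_\omega(X_j)\le K^2/n.\tag{4}$$

Let $f$ be any one of $1$, $\phi_\omega$, $h_\omega$, and set

$$a_j=\nu_\omega(fz^{S_j})=\nu_{\sigma^j\omega}(L^j_\omega f).$$

Then $a_0=1$ and $|a_j|\le\|f\|_1\le\max(1,C)$. For $f=h_\omega$, the eigenvalue equation shows that $a_j$ equals

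$$\rho_j:=\lambda^j_{\omega,n,s}/\lambda^j_\omega.$$

Hence $\rho_j$ is uniformly bounded, and **the three sequences in (1) are the three values of $a_n$**.

Implied constants below are independent of $n,j,k,\omega$. The one exception is that for $f=1$ they may depend on the norm of $1$ in the starting space $\mathcal B_\omega$.

### Step 1. The estimate

Let $j\ge1$. Multiplying the bound in (H3) by $|\rho_j|$ gives

$$L^j_\omega f=b\,h_{\sigma^j\omega}+R,\qquad b\in\mathbb C,\quad \|R\|_\infty=O(\alpha_j).$$

For $f=h_\omega$ this holds with $R=0$. Integrating over the whole fibre gives $a_j=b+O(\alpha_j)$. We may therefore replace $b$ by $a_j$:

$$\big\|L^j_\omega f-a_j\,h_{\sigma^j\omega}\big\|_\infty=O(\alpha_j).\tag{5}$$

Define

$$\eta_n(\omega)=n\,\nu_\omega\big(\mathbf 1_{H_{\omega,n}}h_\omega\big).$$

This function is measurable, and it is $O(1)$ by (4). Integrate the function in (5) over the target $H_{\sigma^j\omega,n}$ and multiply by $n$. By (3) and (4),

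$$n\,\nu_\omega\big(fz^{S_j}X_j\big)=a_j\,\eta_n(\sigma^j\omega)+O(\alpha_j).\tag{★}$$

With $\alpha_0:=1$ this also holds for $j=0$, since the left side is then bounded by (4).

### Step 2. Long times: a scalar recursion

Since $X_j\in\{0,1\}$,

$$z^{S_{j+1}}-z^{S_j}=(z-1)\,z^{S_j}X_j.\tag{6}$$

Put $w_j=(z-1)\eta_n(\sigma^j\omega)/n$, which is $O(1/n)$. Integrating (6) against $f\nu_\omega$ and using (★) gives

$$a_{j+1}=(1+w_j)a_j+O\Big(\frac{\alpha_j}{n}\Big)=e^{w_j}a_j+O\Big(\frac{\alpha_j}{n}+\frac1{n^2}\Big).$$

Any product of at most $n$ factors $e^{w_j}$ is $O(1)$. Iterating from $a_0=1$ therefore gives

$$a_n=\exp\Big(\frac{z-1}{n}\sum_{j<n}\eta_n(\sigma^j\omega)\Big)+O\Big(\frac1n\sum_{j<n}\alpha_j\Big).\tag{7}$$

The error tends to zero because $\alpha_j\to0$.

### Step 3. Short times: the limit of $\eta_n$

Put

$$p_{n,k}(\omega)=n\,\mu_{\sigma^{-k}\omega}\big(z^{S_k}X_k\big).$$

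Apply (★) with $j=k$, starting on the fibre $\sigma^{-k}\omega$ with $f=\phi_{\sigma^{-k}\omega}$. By (4) and (6), $a_k=1+O(k/n)$. Thus

$$p_{n,k}(\omega)=\eta_n(\omega)+O(\alpha_k+k/n).\tag{8}$$

On the other hand, equivariance and the identity $1-z^{X_0}=(1-z)X_0$ give

$$p_{n,k}(\omega)-p_{n,k+1}(\omega)=n\,\mu_{\sigma^{-k-1}\omega}\big((1-z^{X_0})\,z^{X_1+\dots+X_k}X_{k+1}\big)=p_{n,0}(\omega)\,q^{(k)}_{\omega,n}.$$

Since $p_{n,0}(\omega)=n\mu_\omega(H_{\omega,n})\to t_\omega$, it follows that for each fixed $k$,

$$\lim_{n\to\infty}p_{n,k}(\omega)=t_\omega\Big(1-\sum_{j<k}q^{(j)}_\omega\Big).$$

Let $\eta$ be any limit point of the bounded sequence $\eta_n(\omega)$. By (8),

$$\eta=t_\omega\Big(1-\sum_{j<k}q^{(j)}_\omega\Big)+O(\alpha_k)\qquad\text{for every }k.$$

Let $k\to\infty$. Since $t_\omega>0$, the series converges, and $\eta=t_\omega\theta_\omega(s)$. Hence

$$\eta_n(\omega)\longrightarrow F(\omega):=t_\omega\theta_\omega(s)\quad\text{boundedly.}\tag{9}$$

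This already gives (2), because $\rho_1=\nu_\omega(h_\omega z^{X_0})=1+(z-1)\eta_n(\omega)/n$.

### Step 4. Birkhoff's theorem

By (9), the functions $D_N=\sup_{n\ge N}|\eta_n-F|$ are bounded and decrease to zero. By Birkhoff's theorem, for almost every $\omega$ and all large $N$,

$$\limsup_{n\to\infty}\frac1n\sum_{j<n}|\eta_n-F|(\sigma^j\omega)\le\int D_N\,dm.$$

The right side tends to zero as $N\to\infty$. Applying Birkhoff's theorem to $F$, we obtain

$$\frac1n\sum_{j<n}\eta_n(\sigma^j\omega)\longrightarrow\int F\,dm.$$

By (7), $a_n\to e^{\Psi(s)}$ for all three choices of $f$. This is (1). ∎

**Remark (an error bound).** Estimates (7) and (8) use neither (H2) nor ergodicity. If $(\alpha_j)_{j\ge1}$ is nonincreasing, they give, for $1\le k\le n$ and uniformly in $\omega$,

$$\mu_\omega(e^{isS_n})=\exp\Big(\frac{z-1}{n}\sum_{j<n}p_{n,k}(\sigma^j\omega)\Big)+O\Big(\alpha_k+\frac kn\Big).$$

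The exponent involves only orbit segments of length $k+1$. If $\alpha_k$ decays exponentially, a choice of $k$ of order $\log n$ makes this error $O(n^{-1}\log n)$.

## 4. The limit is compound Poisson

In [1], the limit law is identified through infinite divisibility and a theorem of Feller. We can instead read it off from (8). The rates are limits of block probabilities, of the kind used in [11] and [7].

**Corollary 2.** *Assume (H1)–(H3) for every $s\in\mathbb R$, and write $k=\lfloor\sqrt n\rfloor$. For each $l\ge1$, the numbers*

$$c_{n,l}=\frac nk\int\mu_\omega(S_k=l)\,dm(\omega)$$

*converge to a limit $c_l\ge0$. These limits satisfy $\sum_l l\,c_l\le K$ and*

$$\Psi(s)=\sum_{l\ge1}c_l\,(e^{ils}-1).\tag{10}$$

*For almost every $\omega$, under both $\mu_\omega$ and $\nu_\omega$, the count $S_n$ converges in distribution to the compound Poisson variable $\sum_{l\ge1}lN_l$, where the $N_l$ are independent Poisson variables with means $c_l$.*

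**Proof.** Sum (6) over $j<k$, integrate, and use the $\sigma$-invariance of $m$:

$$\sum_{l\ge1}c_{n,l}(z^l-1)=\frac nk\int\mu_\omega(z^{S_k}-1)\,dm=\frac{z-1}{k}\sum_{j<k}\int p_{n,j}\,dm.$$

By (8), the right side equals $(z-1)\int\eta_n\,dm+o(1)$. By (9), it tends to $\Psi(s)$.

By (4), $\sum_l l\,c_{n,l}\le K$. So every subsequence has a further subsequence along which each $c_{n,l}$ has a limit $c_l$, and then $\sum_l l\,c_l\le K$. The tail bound $\sum_{l>M}c_{n,l}\le K/M$ lets us pass to the limit in the sum, which gives (10). By (10), $c_l$ is the $l$-th Fourier coefficient of $\Psi$. It is therefore independent of the subsequence, and the whole sequence converges.

Formula (10) says that $e^{\Psi}$ is the characteristic function of $\sum_l lN_l$. For almost every $\omega$, (1) holds for all rational $s$ simultaneously. By (4), the characteristic functions of $S_n$ under $\mu_\omega$ and $\nu_\omega$ are $K^2$-Lipschitz. Their convergence to the continuous function $e^\Psi$ thus extends to all real $s$. Pointwise convergence of characteristic functions to a characteristic function implies convergence in distribution, by Lévy's continuity theorem. ∎

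## 5. Supplement: no perturbed spectral data are needed

For random interval maps, [1, Section 4] obtains the spectral data in (H3) by proving a Lasota–Yorke inequality and then invoking Crimmins's stability theorem for Oseledets splittings [12].

Our proof of the distributional limit uses (H3) only to get a bounded measurable family $h_\omega$ satisfying (5) for $1\le j\le n$. It does not matter whether $h_\omega$ is an eigenfunction. So the stability theorem can also be avoided, by a familiar two-norm argument (compare [13]).

Write $P_\omega=\lambda_\omega^{-1}\mathcal L_\omega$ and, as before, $L_\omega=\lambda_\omega^{-1}\mathcal L_{\omega,n,s}$.

**Proposition 3.** *Assume (H1) and (H2). In place of (H3), suppose there are a constant $C$ and a sequence $\beta_k\to0$ such that, for all large $n$, almost every $\omega$, all $v\in\mathcal B_\omega$ and all $k\ge0$,*

$$\|v\|_\infty\le C\|v\|,\qquad \|L^k_\omega v\|\le\beta_k\|v\|+C\|v\|_1,\tag{11}$$

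$$\|P^k_\omega v-\nu_\omega(v)\phi_{\sigma^k\omega}\|_1\le\beta_k\|v\|.\tag{12}$$

*Then, for almost every $\omega$, the series defining $\theta_\omega(s)$ converges, and both $\nu_\omega(e^{isS_n})$ and $\mu_\omega(e^{isS_n})$ tend to $e^{\Psi(s)}$. If these hypotheses hold for every $s$, so does the conclusion of Corollary 2.*

**Proof.** We omit fibre indices when they are clear. By (11), the operators $L^k$ are uniformly bounded for $\|\cdot\|$. Also $L^kv=P^k(z^{S_k}v)$, and $P$ does not increase $\|\cdot\|_1$. So (4) gives

$$\|L^kv-P^kv\|_1=O(k/n)\,\|v\|.\tag{13}$$

Let $r=\lfloor\sqrt n\rfloor$ and define $h_\omega=L^r_{\sigma^{-r}\omega}\phi_{\sigma^{-r}\omega}$. By (3), the corresponding function $\eta_n$ equals $p_{n,r}$, which is measurable and bounded by $K$.

Take $f\in\{1,\phi_\omega\}$ and $1\le j\le n$. Set $k=\lfloor\sqrt j/2\rfloor$, so that $2k\le\min(j,r)$. Then

$$L^j_\omega f-a_jh_{\sigma^j\omega}=L^{2k}v,\qquad v=L^{j-2k}_\omega f-a_j\,L^{r-2k}_{\sigma^{j-r}\omega}\phi_{\sigma^{j-r}\omega},$$

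and $\|v\|=O(1)$. By (3) and (4),

$$\nu(L^{2k}v)=a_j\,\mu_{\sigma^{j-r}\omega}(1-z^{S_r})=O(n^{-1/2}).$$

Since $P$ preserves integrals, (13) gives $\nu(v)=O(n^{-1/2})$. Now (12) and (13) give $\|L^kv\|_1=O(\beta_k+n^{-1/2})$. Applying (11) to $L^kv$ yields

$$\|L^{2k}v\|_\infty=O(\beta_k+n^{-1/2}).$$

Since $j\le n$, this is (5) with

$$\alpha_j=\beta_{\lfloor\sqrt j/2\rfloor}+j^{-1/2}\longrightarrow0.$$

The derivations of (★) and (7)–(9), Step 4, and the proof of Corollary 2 now apply unchanged to $f=1$ and $f=\phi_\omega$. ∎

## References

[1] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Compound Poisson statistics for dynamical systems via spectral perturbation*, Nonlinearity 38 (2025); arXiv:2308.10798.

[2] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Thermodynamic formalism and perturbation formulae for quenched random open dynamical systems*, arXiv:2307.00774. See also arXiv:2206.02471.

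[3] G. Keller, C. Liverani, *Rare events, escape rates and quasistationarity: some exact formulae*, J. Stat. Phys. 135 (2009), 519–534.

[4] G. Keller, *Rare events, exponential hitting times and extremal indices via spectral perturbation*, Dyn. Syst. 27 (2012), 11–27.

[5] X. Zhang, *A Poisson limit theorem for Gibbs–Markov maps*, Dyn. Syst. 36 (2021).

[6] A. C. M. Freitas, J. M. Freitas, M. Magalhães, S. Vaienti, *Point processes of non stationary sequences generated by sequential and random dynamical systems*, J. Stat. Phys. 181 (2020).

[7] L. Amorim, N. Haydn, S. Vaienti, *Compound Poisson distributions for random dynamical systems using probabilistic approximations*, arXiv:2402.02759.

[8] M. Auer, *Quenched limit theorems via mixing of all orders for random dynamical systems*, arXiv:2605.30964.

[9] M. Kirsebom, P. Kunde, T. Persson, *Visiting time statistics*, arXiv:2608.01453.

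[10] P. T. Maker, *The ergodic theorem for a sequence of functions*, Duke Math. J. 6 (1940), 27–30.

[11] N. Haydn, S. Vaienti, *Limiting entry and return times distribution for arbitrary null sets*, Comm. Math. Phys. 378 (2020).

[12] H. Crimmins, *Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles*, Discrete Contin. Dyn. Syst. 42 (2022).

[13] S. Galatolo, I. Nisoli, B. Saussol, *An elementary way to rigorously estimate convergence to equilibrium and escape rates*, arXiv:1404.7113.
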